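# An Exact Chern–Simons Sum Rule for the Scattering of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field theory predicts that topology protects light from Anderson localization in media that conserve helicity. We derive exact and quantitative versions of this prediction from Maxwell's equations. They hold for individual finite samples, at every frequency and disorder strength. The central result is a sum rule: the antisymmetrized third moment of the displacement between entry and exit of light is fixed by the sample volume alone. The same topological index forces a transmission eigenvalue of at least 1/25 between contacts separated by a third of the sample radius, however large the sample. An explicit bound survives helicity mixing. Laterally periodic slabs of any thickness have a perfectly transmitted wavefront, and $N$ synthetic flux quanta produce at least $2|N|$ of them.

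## Introduction

Three-dimensional Anderson localization of electromagnetic waves has now been reported in simulations [1] and in experiment [2]. Dual media, whose permittivity and permeability are proportional, are expected to escape it. Such media conserve helicity [3]. Micklitz and Altland [4] showed that each helicity sector behaves as a disordered spin-1 Weyl semimetal. Extending Ref. [5], they derived a nonlinear $\sigma$-model with a Chern–Simons term, and concluded that transmission cannot vanish.

That conclusion concerns ensemble averages. It relies on replicas, a saddle point and a gradient expansion, and it gives no lower bound on the transmission at strong disorder. Related work leaves the same question open. For Weyl electrons there are physical arguments against localization [6], and numerical evidence that the conductance stays finite [7]. Index theory excludes exponential localization on the boundaries of infinite, statistically homogeneous lattice topological insulators [8]. In optics, the known exact cancellations of backscattering combine duality with rotational symmetry [9].

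Here we show that the anomaly fixes an exact property of the scattering matrix of each sample. From it we obtain transmission bounds with explicit constants, without averaging over disorder or frequency and without any spatial symmetry.

Several ingredients come from earlier work. Reflection matrices have been used to define invariants of insulators [10], and their phases wind around projected Weyl points [11]. Boundary values of Dirac-type equations are known to carry an index [12]. The operator $S_0$ used below and its index theory appear in conformal geometry [13]. Our treatment of antisymmetrized traces follows Helton, Howe and Connes [14], and the use of an auxiliary line bundle to prove inequalities goes back to Refs. [15]. To our knowledge, the resulting sum rule and transmission bounds for disordered Maxwell media are new.

## Results and Discussion

Consider a bounded sample $\Omega\subset\mathbb R^3$ with volume $V$, smooth surface $\Sigma$ and outward normal $\nu$. The tensors $\epsilon(\mathbf x)$ and $\mu(\mathbf x)$ are Hermitian, bounded, uniformly positive and measurable. They are otherwise arbitrary. With $c=1$ and frequency $\omega>0$, the helical fields $\Phi^\pm=E\pm iH$ obey

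$$
\nabla\times\Phi^\pm=\pm\frac{\omega}{2}\left[(\epsilon+\mu)\Phi^\pm+(\epsilon-\mu)\Phi^\mp\right].\tag{1}
$$

The sample is *dual* if $\epsilon=\mu$, in units where its constant impedance is one.

We cover the surface with ideal impedance-matched contacts, the optical counterpart of the leads in Ref. [7]. The incoming and outgoing amplitudes are

$$
a=E_t+\nu\times H,\qquad b=E_t-\nu\times H,\tag{2}
$$

where $t$ denotes the tangential part. The outward Poynting flux is proportional to $|b|^2-|a|^2$, and the map $a\mapsto b$ is unitary.

Let $S$ be the block of this map that takes positive helicity to positive helicity. The number

$$
\eta=\|1-S^\dagger S\|
$$

is the largest probability with which an incident wavefront of positive helicity is flipped. For a dual sample $S$ is unitary and $\eta=0$. The three results below are proved in the Methods.

**Arbitrary dual disorder: An exact sum rule.** The operators

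$$
\Delta_i=S^\dagger x_iS-x_i
$$

measure the exit position of light minus its entry position. They are generalized Wigner–Smith operators [16].

*Result 1. For every dual sample and every frequency, the products $\Delta_i\Delta_j\Delta_k$ are trace class, and*

$$
\boxed{\;\varepsilon_{ijk}\,\mathrm{Tr}\,(\Delta_i\Delta_j\Delta_k)=\frac{6i}{\pi}\,V.\;}\tag{3}
$$

*For negative helicity the sign is reversed.*

A uniform vector potential $\mathbf k$ changes $S$ to $e^{i\mathbf k\cdot\mathbf x}Se^{-i\mathbf k\cdot\mathbf x}$. In terms of $A_j=S^\dagger\partial_{k_j}S|_{\mathbf k=0}=i\Delta_j$, Eq. (3) reads

$$
\frac{\varepsilon_{ijk}}{24\pi^2}\,\mathrm{Tr}\,(A_iA_jA_k)=2\,\frac{V}{(2\pi)^3}.
$$

The left side is the Chern–Simons density of the flat connection $A$. The factor two is the Chern number of the photon. In this sense Eq. (3) is a single-sample counterpart of the triangle amplitude of Ref. [4]. It has no corrections from disorder, shape or finite size.

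**Strong disorder: Open channels at every size.** The index behind Eq. (3) forces light to travel a fixed fraction of the sample size.

*Result 2. Suppose the sample contains the ball of radius $R$ about the origin, and write $\hat{\mathbf x}=\mathbf x/|\mathbf x|$.*

*(i) Let $\delta>0$ and $4\eta+3\delta<2$. There are a signed Cartesian unit vector $\mathbf e$ and a number $s$ such that the contacts*

$$
\{\mathbf x\in\Sigma:\ \mathbf e\cdot\hat{\mathbf x}\le s\},\qquad
\{\mathbf x\in\Sigma:\ \mathbf e\cdot\hat{\mathbf x}>s+\delta\},
$$

*which are at least $\delta R$ apart, are connected by a transmission eigenvalue*

$$
T\ge\left(\frac{2-4\eta-3\delta}{6-3\delta}\right)^2.\tag{4}
$$

*(ii) If the sample is dual, then*

$$
M\equiv\iint_{\Sigma\times\Sigma}|\mathbf x-\mathbf y|^4\,|S(\mathbf x,\mathbf y)|^2\ \ge\ \frac{48}{7}\,R^4.\tag{5}
$$

For $\eta=0$ and $\delta=1/3$, Eq. (4) gives $T\ge1/25$. Some wavefront therefore delivers at least four percent of its power across a gap $R/3$, even though light can escape everywhere along the gap.

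This excludes much more than exponential localization. For dual balls of growing radius, the integral of $|S(\mathbf x,\mathbf y)|^2$ over $|\mathbf x-\mathbf y|\ge R/3$ is at least $1/25$. No size-independent bound $|S|^2\le C|\mathbf x-\mathbf y|^{-\alpha}$ with $\alpha>4$ can then hold at large distances, even on average and even at one frequency.

The zero-index ball, a limiting dual medium, has $M=16R^4$. This has the same scaling as Eq. (5) and exceeds it only by a factor $7/3$.

Equation (4) also treats helicity mixing without a golden rule approximation. Transmission over all macroscopic distances can vanish as $R\to\infty$ only if $\liminf\eta\ge1/2$. Some condition on $\eta$ is necessary. A perfect conductor has $b=-a$, so it returns all light at its point of entry, and it has $\eta=1$.

**Slabs and waveguides: Perfect transmission.** Now take a slab of thickness $L$ between ideal contacts. Let it be laterally periodic, with an arbitrarily large disordered unit cell and lateral Bloch vector $\mathbf k$. Equivalently, it is a waveguide with twisted periodic boundary conditions.

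Call a nonzero solution *hidden* if $E_t=H_t=0$ on both faces. Unique continuation excludes hidden solutions, for example when the coefficients are real and Lipschitz on finitely many smooth pieces per cell [17].

*Result 3. Let the thickness and frequency be arbitrary.*

*(i) If there are no hidden solutions, then at some Bloch vector a wavefront of positive helicity has no reflection into positive helicity. Its transmission is at least $1-\eta(\mathbf k)$. In a dual slab it equals one.*

*(ii) Let a synthetic magnetic field enter Eq. (1) by minimal coupling, with $N$ flux quanta through the cell. Then a dual slab has at least $2|N|$ transmission eigenvalues equal to one in each direction, counting both helicities.*

Part (i) extends the Kerker cancellation of backscattering to media without rotational symmetry. The Bloch vector cannot be prescribed. A homogeneous dual guide of index $n$ is exponentially opaque if $|\mathbf k+\mathbf G|>n\omega$ for every reciprocal lattice vector $\mathbf G$. Without flux, the protection of waveguides proposed in Ref. [4] thus depends on the lateral boundary condition.

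For a uniform field $B$ and cell area $\mathcal A$, part (ii) gives a total transmission of at least $|B|\mathcal A/\pi$. This is twice the plateau value quoted in Ref. [4]. It matches the two chiral Landau levels of a clean spin-1 node [18], and it holds for every realization of the disorder.

**Microscopic origin.** The surface curl of $\Phi^+_t$ equals the normal component of $\nabla\times\Phi^+$. By Eq. (1), the latter contains no derivatives of the fields. At large surface wave vector $\mathbf q$, the tangential field must therefore be longitudinal. Its incoming and outgoing parts are its two circular components, so the reflection amplitude tends to

$$
\frac{q_x-iq_y}{q_x+iq_y}.
$$

This phase winds twice, and no arrangement of scatterers can unwind it. The argument gives a precise form to the role that Ref. [4] assigns to longitudinal modes at high wave vectors.

**Experimental realizability.** Results 1 and 2 concern the scattering matrix of one stationary sample. Both sides of Eq. (4) could be obtained from polarization-resolved measurements, and exact duality is not required. These two results also hold for a scatterer in vacuum, when its entry and exit wavefronts are defined from multipole amplitudes on an enclosing sphere (see Methods).

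## Conclusions

Helicity conservation constrains every realization of an optical medium. It fixes the triple trace of the displacement operators, and it keeps a channel of finite transmission open across any finite sample. In periodic slabs it forces perfect transmission of a suitable wavefront. The topological protection proposed in Ref. [4] thus holds in a quantitative form at all disorder strengths, independently of the validity of the $\sigma$-model.

## Methods

We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products on $\Omega$ and $\Sigma$, antilinear in the first argument. Sobolev spaces are denoted $H^s$, and singular values $s_j$. The class $\mathfrak S_3$ consists of operators with $\sum_js_j^3<\infty$. A product of three such operators is trace class.

**Scattering matrix of a finite sample.** Let $X$ be the Hilbert space of fields with $u,\nabla\times u\in L^2(\Omega)$ and $u_t\in L^2(\Sigma)$. We use three standard facts [19, 20]:

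1. Smooth fields are dense in $X$, so Green's formula holds there.
2. If $u\in X$ and $\nabla\cdot u\in L^2$, then $u\in H^{1/2}(\Omega)$.
3. If $u,\nabla\cdot u\in L^2$, then $\nu\cdot u\in H^{-1/2}(\Sigma)$.

The last two come with the corresponding norm estimates. All three are local, so they also apply to slabs and to smooth vector potentials.

*Existence and unitarity:—*Maxwell's equations with prescribed $a$ are equivalent to

$$
(\nabla\times v,\mu^{-1}\nabla\times E)-\omega^2(v,\epsilon E)-i\omega\langle v_t,E_t\rangle=-i\omega\langle v_t,a\rangle\tag{6}
$$

for all $v\in X$. Decompose $X=X_0\oplus\nabla H^1_0$, where $X_0$ contains the divergence-free fields. By fact 2, $X_0$ embeds compactly in $L^2$.

On $X_0$, the first and third terms of Eq. (6), supplemented by $(v,E)$, define an invertible form by the Lax–Milgram lemma. On $\nabla H_0^1$, the second term is negative definite. Every remaining term is an $L^2$ product involving an element of $X_0$, and is compact. The problem is therefore Fredholm of index zero.

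Taking imaginary parts shows that null vectors of the form and of its adjoint have zero tangential trace. Hence Eq. (6) is solvable for every $a$, and $b=2E_t-a$ is unique. We choose the solution orthogonal to the null space, which depends linearly and boundedly on $a$. The magnetic field also lies in $X$, because $\nu\times H=a-E_t$.

Setting $v=E$ gives $\|E_t\|^2=\mathrm{Re}\langle E_t,a\rangle$, so $\|b\|=\|a\|$. The same argument with $b$ prescribed shows that the map is onto.

*Helical amplitudes:—*Let $P_\pm=(1\pm i\nu\times)/2$ project tangential fields onto circular polarizations. Equation (2) splits as $a=a^++a^-$ and $b=b^++b^-$, with

$$
a^\pm=P_\mp\Phi^\pm_t,\qquad b^\pm=P_\pm\Phi^\pm_t.
$$

The operator $S$ maps $a^+$ to $b^+$ when $a^-=0$. In a dual medium Eq. (1) decouples, so $S$ is unitary. From now on $a$ means $a^+$.

Identify tangential fields with one-forms, and orient $\Sigma$ by $\nu$. In a local complex coordinate $\zeta$, incoming fields are multiples of $d\bar\zeta$, of type $(0,1)$. Outgoing fields are multiples of $d\zeta$, of type $(1,0)$. For negative helicity the types are exchanged, which amounts to reversing the orientation.

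Since $\Phi^+_t=a+Sa$, Stokes' theorem gives

$$
d(a+Sa)=(\nu\cdot\nabla\times\Phi^+)\,d\Sigma,\qquad \nabla\times\Phi^+=\omega(\epsilon E+i\mu H).\tag{7}
$$

By fact 3, $d(1+S)$ is bounded from $L^2$ to $H^{-1/2}$.

*Comparison with the static problem:—*Define $S_0\bar\partial f=\partial f$ for functions $f$ on $\Sigma$. Extend $S_0$ by any unitary map between the finite-dimensional spaces of harmonic forms of the two types. By the Hodge decomposition $S_0$ is unitary, and $d(1+S_0)=0$. It is a pseudodifferential operator of order zero, the Beurling transform of the surface.

**Lemma 1.** *For every sample, dual or not, $s_j(S-S_0)=O(j^{-5/12})$. In particular, $S-S_0\in\mathfrak S_3$.*

*Proof.* Write $E=w+\nabla\phi$ with $w\in X_0$ and $\phi\in H_0^1$. Since $\nabla\cdot\epsilon E=0$, we have $(E,\epsilon E)=(w,\epsilon E)$, and so $\|E\|\le C\|w\|$. The map $a\mapsto w$ is bounded into $H^{1/2}(\Omega)$, whose embedding in $L^2(\Omega)$ has $s_j=O(j^{-1/6})$. The same reasoning applies to $H$. Thus $a\mapsto\nabla\times\Phi^+$, with values in the divergence-free $L^2$ fields, has $s_j=O(j^{-1/6})$.

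Next, $d(S-S_0)a$ equals the two-form in Eq. (7). On forms of type $(1,0)$ the operator $d=\bar\partial$ is elliptic. Up to a finite-rank term, $(S-S_0)a$ is therefore obtained from $\nabla\times\Phi^+$ by a bounded map into $H^{1/2}(\Sigma)$. The embedding of this space in $L^2(\Sigma)$ has $s_j=O(j^{-1/4})$. The exponents add under composition. ∎

For smooth $f$, the commutator $[f,S_0]$ has order $-1$, so its singular values are $O(j^{-1/2})$. Lemma 1 then gives $[f,S]\in\mathfrak S_3$, continuously in $f\in C^\infty(\Sigma)$.

**Index theory and transport.** The constraint (7) determines a Fredholm index.

**Lemma 2.** *Let $\mathcal L$ be a Hermitian line bundle of Chern number $\ell$ over a closed oriented Riemannian surface, with covariant exterior derivative $d_{\mathcal L}$. Let $r$ map $\mathcal L$-valued $L^2$ forms of type $(0,1)$ boundedly to those of type $(1,0)$. If $d_{\mathcal L}(1+r)$ is bounded from $L^2$ to $H^{-1/2}$, then $r$ is Fredholm with index $-2\ell$.*

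*Proof.* Let $d'$ and $d''$ be the restrictions of $d_{\mathcal L}$ to types $(1,0)$ and $(0,1)$, viewed as maps $L^2\to H^{-1}$. By the Riemann–Roch theorem their indices are $\ell-\chi/2$ and $-\ell-\chi/2$, where $\chi$ is the Euler characteristic. By hypothesis $d'r+d''$ is compact. Hence $\mathrm{ind}\,r=\mathrm{ind}\,d''-\mathrm{ind}\,d'=-2\ell$. ∎

For a smooth map $\mathbf m$ from $\Sigma$ to the unit sphere, set

$$
Q=\boldsymbol\sigma\cdot\mathbf m,\qquad p=\tfrac12(1+Q).
$$

The Pauli matrices act on an auxiliary space $\mathbb C^2$. The range of $p$ is a line bundle with connection $p\,d$ and Chern number $\frac{i}{2\pi}\int\mathrm{tr}(p\,dp\wedge dp)=-\deg\mathbf m$. For $\psi=p\psi$,

$$
p\,d(\psi+pS\psi)=p\,d(1+S)\psi+p\,dp\wedge(1+S)\psi ,
$$

which is bounded in $H^{-1/2}$. Lemma 2 therefore gives

$$
\mathrm{ind}\,(pSp)=2\deg\mathbf m.\tag{8}
$$

*Sum rule:—*Let $S$ be unitary and put $\Delta_f=S^\dagger fS-f=S^\dagger[f,S]\in\mathfrak S_3$. Define

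$$
\varphi(f,g,h)=\mathrm{Tr}(\Delta_f\Delta_g\Delta_h),\qquad
\tau(f,g,h)=\varphi(f,g,h)-\varphi(f,h,g).
$$

We first show that $\tau$ is a surface integral, following Connes' argument for cyclic cocycles [14]. The identity $\Delta_{fg}=f\Delta_g+\Delta_fg+\Delta_f\Delta_g$ and cyclicity of the trace give

$$
\varphi(fg,h,k)-\varphi(f,gh,k)+\varphi(f,g,hk)-\varphi(kf,g,h)=0.
$$

Add this relation for the orderings $(f,g,h,k)$ and $(f,k,g,h)$, and subtract it for $(f,g,k,h)$. The result is the Leibniz rule

$$
\tau(f,gh,k)=\tau(fg,h,k)+\tau(fh,g,k).\tag{9}
$$

If $g$ vanishes near the support of $f$, choose $h$ with $gh=g$ and $fh=0$. Equation (9) then gives $\tau(f,g,k)=0$, so $\tau$ is local.

Let $f$ be supported in a chart with coordinates $u,v$. Equation (9) and antisymmetry give

$$
\tau(f,g,h)=\tau\!\left(f\,\frac{\partial(g,h)}{\partial(u,v)},\,u,\,v\right)
$$

for polynomials $g,h$, and by continuity for all smooth functions. Thus $\tau(f,g,h)$ is a distribution evaluated on the two-form $f\,dg\wedge dh$. Since $\Delta_f=0$ for constant $f$, this distribution vanishes on exact forms. On each component of $\Sigma$ it is therefore a constant $\kappa$ times integration.

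To find $\kappa$, choose $\mathbf m$ of degree one on that component and constant on the others. We use the following theorem [21]: if orthogonal projections $p,p'$ differ by an element of $\mathfrak S_3$, then

$$
\mathrm{Tr}(p-p')^3=\dim\ker(p-p'-1)-\dim\ker(p-p'+1).
$$

For $p'=S^\dagger pS$, the right side is the index (8). Also $p-p'=-\frac12\sigma_i\Delta_{m_i}$, and $\mathrm{tr}(\sigma_i\sigma_j\sigma_k)=2i\varepsilon_{ijk}$. Hence

$$
2=-\frac{3i}{4}\,\tau(m_1,m_2,m_3)=-\frac{3i}{4}\,\kappa\,\frac{4\pi}{3}.
$$

So $\kappa=2i/\pi$ on every component, and

$$
\mathrm{Tr}\big(\Delta_f[\Delta_g,\Delta_h]\big)=\frac{2i}{\pi}\oint_\Sigma f\,dg\wedge dh.
$$

The left side of Eq. (3) is $3\tau(x_1,x_2,x_3)$, and $\oint x_1\,dx_2\wedge dx_3=V$. This proves Result 1.

*Separated contacts:—*Now allow helicity mixing, and take $\mathbf m=\hat{\mathbf x}$. This map has degree one by Gauss' law. Since $|\mathbf x|\ge R$ on $\Sigma$, it satisfies

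$$
|\mathbf m(\mathbf x)-\mathbf m(\mathbf y)|\le|\mathbf x-\mathbf y|/R.\tag{10}
$$

By Eq. (8) there are two orthonormal vectors $\psi$ with

$$
Q\psi=\psi,\qquad QS\psi=-S\psi.\tag{11}
$$

For either of them,

$$
\langle\psi,(Q-S^\dagger QS)\psi\rangle=1+\|S\psi\|^2\ge2-\eta.
$$

The operator on the left is a sum of three Pauli terms. For one of the functions $f=\pm m_i$, the top of the spectrum of $S^\dagger fS-f$ is therefore at least $(2-\eta)/3$.

Let $\Pi_s$ be the indicator function of $\{f>s\}$, and put $t(s)=\|\Pi_{s+\delta}S(1-\Pi_s)\|$. Any two contractions $Y,Z$ obey

$$
Y^\dagger Y+Z^\dagger Z\le1+\|YZ^\dagger\|,
$$

because the left side has the norm of the block matrix with rows $(YY^\dagger,YZ^\dagger)$ and $(ZY^\dagger,ZZ^\dagger)$. Taking $Y=\Pi_{s+\delta}S$ and $Z=1-\Pi_s$ gives

$$
S^\dagger\Pi_{s+\delta}S-\Pi_s\le t(s).
$$

Since $f=-1+\int_{-1}^1\Pi_s\,ds$, it follows that

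$$
S^\dagger fS-f=1-S^\dagger S+\int_{-1}^{1}(S^\dagger\Pi_sS-\Pi_s)\,ds
\le\eta+\delta+\int_{-1}^{1-\delta}t(s)\,ds.
$$

Comparison with $(2-\eta)/3$ shows that for some $s$,

$$
t(s)\ge\frac{2-4\eta-3\delta}{3(2-\delta)}.
$$

The block defining $t(s)$ is compact, since it is a block of the commutator of $S$ with a smooth function separating the contacts. Thus $t(s)^2$ is a transmission eigenvalue. Equation (10) gives the distance between the contacts. This proves Result 2(i).

*Fourth moment:—*Precisely, $M$ is the squared Hilbert–Schmidt norm of $\sum_i[x_i,[x_i,S]]$. We may assume that it is finite. Then $S$ has a locally square-integrable kernel off the diagonal.

The compact operator $W=\sum_i[m_i,[m_i,S]]$ has the kernel $|\mathbf m(\mathbf x)-\mathbf m(\mathbf y)|^2S(\mathbf x,\mathbf y)$. An additional part supported on the diagonal would be a compact multiplication operator, and so vanishes. Equation (10) gives $M\ge R^4\|W\|_{\rm HS}^2$.

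Put $K_i=\Delta_{m_i}$. For unitary $S$, the Hermitian part of $S^\dagger W$ is $\sum_iK_i^2$. Therefore

$$
\|W\|_{\rm HS}^2\ge\alpha+\beta,\qquad
\alpha=\sum_i\mathrm{Tr}K_i^4,\qquad
\beta=\sum_{i\ne j}\mathrm{Tr}K_i^2K_j^2.
$$

The Cauchy–Schwarz inequality gives $\beta\le2\alpha$ and $|\mathrm{Tr}K_iK_jK_iK_j|\le\mathrm{Tr}K_i^2K_j^2$. By Eq. (11), $\boldsymbol\sigma\cdot\mathbf K$ has the eigenvalue $-2$ at least twice. Tracing over the Pauli matrices,

$$
32\le\mathrm{Tr}(\boldsymbol\sigma\cdot\mathbf K)^4
=4(\alpha+\beta)-2\sum_{i,j}\mathrm{Tr}K_iK_jK_iK_j
\le2\alpha+6\beta\le\frac{14}{3}(\alpha+\beta).
$$

Hence $\alpha+\beta\ge48/7$, which proves Result 2(ii).

*Perfect transmission:—*Let $r(\mathbf k)$ be the reflection block of $S$ on the face with outward normal $+\hat z$. Removing the Bloch factor makes Eq. (6) a continuous family of forms on a fixed space. Without hidden solutions these forms are invertible, so $r(\mathbf k)$ is norm continuous.

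Choose $q_0>0$ below half the length of the shortest nonzero reciprocal lattice vector. In the basis of diffraction orders, define

$$
D(\mathbf k)=\mathrm{diag}_{\mathbf G}\,\gamma(\mathbf k+\mathbf G),\qquad
\gamma(\mathbf q)=\frac{(q_x-iq_y)^2}{\max(|\mathbf q|^2,q_0^2)}.
$$

This is the Beurling transform of the face, except in at most one diffraction order. The proof of Lemma 1 gives $s_j(r-D)\le Cj^{-5/12}$, uniformly on bounded sets of $\mathbf k$. Together with norm continuity, this makes $r-D$ continuous in $\mathfrak S_3$. It also shows that $r$ is Fredholm of index zero.

Suppose that $r(\mathbf k)$ never has a kernel. It is then invertible, and we can define

$$
F(\mathbf k)=\det{}_3\big[D(\mathbf k)\,r(\mathbf k)^{-1}\big].
$$

The regularized determinant $\det_3$ is continuous on $1+\mathfrak S_3$, is unitarily invariant, and vanishes exactly on noninvertible operators [22]. A reciprocal lattice shift conjugates $D$ and $r$ by the same unitary. So $F$ is continuous on the Brillouin torus and vanishes only at $\mathbf k=0$. The circle $|\mathbf k|=q_0$ bounds the rest of the torus, where $F\ne0$. The winding of $F$ on this circle must be zero.

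On the disc $|\mathbf k|\le q_0$, however, write $D=D_0\tilde D$, where $D_0$ multiplies only the order $\mathbf G=0$ by $\gamma(\mathbf k)$. The operator $\tilde Dr^{-1}$ is invertible throughout the disc. Its boundary values can be deformed through invertible elements of $1+\mathfrak S_3$, first to its value at the center and then to the identity, since this group is connected. So $F$ has the winding of

$$
\det{}_3D_0=\gamma\,e^{-(\gamma-1)+(\gamma-1)^2/2},
$$

which is $-2$. This contradiction shows that some $r(\mathbf k)$ has a kernel. For a kernel vector, all outgoing light of positive helicity leaves through the far face. This proves Result 3(i).

*Synthetic flux:—*With $N$ flux quanta, the fields take values in a line bundle whose Chern number on either face has magnitude $|N|$. The existence proof holds with covariant derivatives. The only new terms come from the curl of a covariant gradient, $-i\mathbf B\phi$, and they are compact on $H_0^1$.

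The covariant curl of $\Phi^\pm$ has covariant divergence $-i\mathbf B\cdot\Phi^\pm\in L^2$. Fact 3 therefore still gives the hypothesis of Lemma 2. On each face, the two helicity-preserving reflection blocks have indices $2|N|$ and $-2|N|$. One of them has a kernel of dimension at least $2|N|$. In a dual medium these wavefronts are not reflected at all, which proves Result 3(ii).

*Zero-index ball:—*This example checks the sign and constant of Eq. (3) independently. For $\epsilon=\mu=0$ the field is a gradient, so $S=S_0$. On the unit sphere, integration by parts gives

$$
\langle\partial f,x_i\partial g\rangle-\langle\bar\partial f,x_i\bar\partial g\rangle=\langle f,J_ig\rangle,
$$

where $\mathbf J$ is the angular momentum. Since $\|\bar\partial Y_{jm}\|^2=j(j+1)/2$, a ball of radius $R$ has $\Delta_i=2RJ_i/[j(j+1)]$ on each multiplet $j\ge1$. The left side of Eq. (3) is then

$$
8iR^3\sum_{j\ge1}\frac{2j+1}{j^2(j+1)^2}=8iR^3=\frac{6i}{\pi}V.
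$$

By rotational symmetry, $S_0^\dagger\sum_i[x_i,[x_i,S_0]]$ is a scalar on each multiplet. Its anti-Hermitian part $\sum_i[x_i,\Delta_i]$ has zero trace there. The scalar is therefore $\sum_i\Delta_i^2=4R^2/[j(j+1)]$, and the same sum gives $M=16R^4$.

*Scatterers in vacuum:—*Enclose the scatterer in a sphere of radius $R$. Let $S_{\rm far}$ map incoming multipole amplitudes $u_{jm}$ of positive helicity to outgoing ones $v_{jm}$. Normalize them to unit flux, with $S_{\rm far}=1$ in empty space. The operator $S_{\rm far}-1$ has a smooth far-field kernel and is trace class.

Let $X_{jm}\propto\nu\times\nabla Y_{jm}$ be the normalized vector harmonics, and let $\theta_j=\arg h_j^{(1)}(\omega R)$ be the phase of the spherical Hankel function. Define the entry and exit wavefronts by

$$
a=\sqrt2\sum u_{jm}e^{-i\theta_j}P_-X_{jm},\qquad
b=\sqrt2\sum v_{jm}e^{i\theta_j}P_+X_{jm}.
$$

Because $S_0P_-X_{jm}=-P_+X_{jm}$, the map $a\mapsto b$ is $-S_0e^{i\theta}S_{\rm far}e^{i\theta}$. As $j\to\infty$, $1+e^{2i\theta_j}$ decays faster than exponentially. The map thus differs from $S_0$ by a trace-class operator, and so has the index (8). It is a contraction, and is unitary for dual scatterers. The proofs of Results 1 and 2 apply unchanged, with $\Omega$ the enclosing ball.

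*Limits of applicability:—*The media are linear and lossless. Result 2 gives a size-independent lower bound, and does not establish Ohmic diffusion. The open wavefronts depend on the sample, and we have not estimated $\eta$ from the statistics of the impedance. Result 3(i) does not bound the angular width of the transmission peak, and so gives no bound on the angle-averaged transmission. Result 3(ii) assumes a periodic cross-section and does not treat the lateral wall of a rotating cylinder.
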